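\documentclass{article}
\usepackage{fullpage}
\usepackage{multirow}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Yb}{\mathcal{Y}}
\DeclareMathOperator{\clip}{clip}

\title{Stabilizing the Two-Dimensional Abelian Sandpile in\\ Strongly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give the first strongly subquadratic algorithm for stabilizing the Abelian sandpile on the 2D square lattice. On a grid of $N$ sites, where simulation can require $\Theta(N^2)$ topplings, a Las Vegas algorithm finds the exact final configuration in expected time $\Ot(N^{13/7})$. The identity of the sandpile group, and the recurrent representative of any configuration, can be found in expected time $\Ot(N^{11/6})$. Further, all toppling counts can be approximated to within $\varepsilon N$ in time $\Ot(N/\varepsilon^{6})$. The algorithm cuts the grid into small blocks. Planarity forces an inequality between any two boundary states of a block, and this turns the task of fitting the blocks together into an almost monotone equation.
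\end{abstract}

\section{Introduction}\label{sec:intro}

The Abelian sandpile of Bak, Tang and Wiesenfeld \cite{BTW} is the standard example of self-organized criticality. It has one rule: a site holding at least four grains sends one to each neighbor. The outcome does not depend on the order of these moves \cite{BLS,Dhar}, the recurrent states form a group \cite{Dhar,HLMPPW}, and large piles settle into fractal patterns governed by a degenerate elliptic equation \cite{LPS,PS}.

The basic computational task is to find the final configuration; see \cite{FP} for a survey. On an $n\times n$ grid with $N=n^2$ and bounded heights, simulation takes $O(N^2)$ topplings, and it needs that many already when every site starts with four grains. Moore and Nilsson \cite{MN} studied when simulation can be avoided. In 1D they gave sequential and parallel algorithms that beat it, in 3D they proved P-completeness, and they left 2D open. Near-linear algorithms have since been found for trees \cite{CCMPSZ,RS}, but the bound of \cite{CCMPSZ} for general graphs is still $\Ot(N^2)$ on the grid. Friedrich and Levine \cite{FL} sped up related growth models in practice by correcting an approximate solution, and proposed extending their method to sandpiles. To our knowledge, no $O(N^{2-\delta})$ algorithm with $\delta>0$ was known in 2D, even for a single pile or for the group identity.

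\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Graph} & \textbf{Problem} & \textbf{Complexity} & \textbf{Reference}\\ \hline
Path & Stabilization & $O(N)$ & \cite{CCMPSZ}\\ \hline
Tree & Stabilization & $O(N\log N)$ & \cite{CCMPSZ}\\ \hline
\multirow{5}{*}{2D grid} & \multirow{2}{*}{Stabilization} & $O(N^2)$ & simulation\\ \cline{3-4}
 & & $\Ot(N^{13/7})$ & \textbf{Thm. \ref{thm:main}}\\ \cline{2-4}
 & \multirow{2}{*}{Recurrent representative} & $O(N^2)$ & simulation\\ \cline{3-4}
 & & $\Ot(N^{11/6})$ & \textbf{Thm. \ref{thm:main}}\\ \cline{2-4}
 & Toppling counts $\pm\,\varepsilon N$ & $\Ot(N/\varepsilon^6)$ & \textbf{Cor. \ref{cor:approx}}\\ \hline
3D grid & Stabilization & P-complete & \cite{MN}\\ \hline
\end{tabular}
\caption{Earlier and new bounds for sandpiles on $N$ sites with bounded heights. The notation $\Ot$ hides powers of $\log N$. The new algorithms are randomized, and they also allow heights polynomial in $N$.}
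\label{tab:results}
\end{table}

\paragraph{AI Statement.}
The results and the text were produced by an AI model. The proofs are given in full and have not been machine-checked.

\paragraph{Contributions.}
We settle the sequential side of the 2D question: simulation can be beaten by a polynomial factor in the worst case (Table \ref{tab:results}). We do not address whether the problem is in NC, and we do not claim that our exponents are optimal.

The goal was suggested by Wylie's subquadratic algorithm for Unique Assembly Verification in 2D tile assembly \cite{Wylie}, which concerns another monotone threshold process. Both algorithms cut the plane into small regions, handle each region through its boundary states, and use planarity to restrict those states. A sandpile site may fire $\Theta(N)$ times, so a block has far too many states to tabulate. We instead derive from planarity an inequality between any two of them (Theorem \ref{thm:area}). No result of \cite{Wylie} is used.

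The inequality has two classical ancestors. One is the Bernstein--Miranda--Talenti identity for elliptic equations in the plane \cite{SS,Talenti}. The other is index counting on embedded graphs \cite{Banchoff,GGT}. It is close in spirit to the theorem that sandpile signals cannot cross \cite{GG}. We also use threshold rounding as in the Lov\'asz extension \cite{Lovasz}, stochastic approximation for monotone variational inequalities \cite{JNT}, the Schwarz alternating method \cite{Lions}, and the approximate-then-correct strategy of \cite{FL}.

\section{Definitions}\label{sec:defs}

\paragraph{Squares.}
A \emph{square of side $m$} is a translate $Q$ of $\{0,\dots,m\}^2$ in $\Z^2$. Its four sides form $\partial Q$, and $Q^\circ=Q\setminus\partial Q$. For $A\subseteq Q^\circ$, let $\partial^+A$ be the set of sites outside $A$ with a neighbor in $A$. Write
\[
\partial_{ii}f(x)=f(x+e_i)-2f(x)+f(x-e_i),\qquad \Delta=\partial_{11}+\partial_{22}.
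\]
For a unit face $F$ with lower left corner $x$, let $\partial_{12}f(F)=f(x+e_1+e_2)-f(x+e_1)-f(x+e_2)+f(x)$.

\paragraph{The Abelian Sandpile Model.}
Let $Q=\{0,\dots,n\}^2$ and $N=n^2$. A \emph{configuration} is a function $s:Q^\circ\to\Z$. A site of $Q^\circ$ with at least four grains may \emph{topple}, giving one grain to each neighbor. Grains that reach $\partial Q$ are lost. Toppling each $x$ a total of $u(x)$ times gives $s+\Delta u$. For $s\ge0$, the \emph{odometer} $U(x)$ is the number of times $x$ topples before the process stops.

\paragraph{Recurrent Configurations.}
Two configurations are \emph{equivalent} if they differ by $\Delta u$ for an integer function $u$ vanishing on $\partial Q$. A configuration with values in $\{0,1,2,3\}$ is \emph{recurrent} if there is no nonempty $A\subseteq Q^\circ$ in which every site has fewer grains than it has neighbors in $A$. Each class contains exactly one recurrent configuration \cite{Dhar,HLMPPW}. The one equivalent to $0$ is the identity of the sandpile group.

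\begin{problem}[Stabilization]
Given a configuration $s\ge 0$, compute $U$ and $s+\Delta U$.
\end{problem}

\begin{problem}[Recurrent Representative]
Given a configuration $s$, compute the recurrent configuration equivalent to it.
\end{problem}

\subsection{Computational Model and Standard Facts}

We use a word RAM with $O(\log N)$-bit words, and input values have magnitude $N^{O(1)}$. ``With high probability'' means with failure probability below any prescribed inverse power of $N$. The letter $C$ denotes absolute constants that may change from line to line. A linear equation $\Delta w=f$ with given boundary values on a square of side $m\le n$ can be solved to any inverse polynomial precision in time $\Ot(m^2)$ by the fast Fourier transform \cite{Hockney}.

Fix $s$ on any square $Q$. An integer function $u$ is \emph{stabilizing} on $A\subseteq Q^\circ$ if $s+\Delta u\le3$ on $A$; by default $A=Q^\circ$. This property is preserved by pointwise minima and by adding affine functions with integer coefficients. For $g:\partial Q\to\Z$, let
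\[
S_Q[g]=\text{the least stabilizing function on $Q$ with boundary values $g$}.
\]
Stabilizing extensions of $g$ exist: add to any extension a suitable multiple of the rational solution of $\Delta v=-1$, $v|_{\partial Q}=0$. They are bounded below by the maximum principle, so $S_Q[g]$ is well defined. By the least action principle \cite{FLP}, $U$ is the least \emph{nonnegative} stabilizing function vanishing on $\partial Q$.

\begin{lemma}[Least Action]\label{lem:lap}
Let $V$ be $S_Q[g]$ or $U$. In the case $V=U$, assume that $u$ and $w$ below are nonnegative.
\begin{enumerate}
\item[(a)] If $w$ is stabilizing on $A\subseteq Q^\circ$ and $w\ge V$ on $\partial^+A$, then $w\ge V$ on $A$. In particular, $S_Q$ is monotone, and the restriction of $S_Q[g]$ to a subsquare $B$ is $S_B$ of its own boundary values.
\item[(b)] $0\le s+\Delta V\le3$.
\item[(c)] From an integer function $u\le V$ with the same boundary values, $V$ can be computed in time $O(|Q|+\sum_x(V-u)(x))$.
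\item[(d)] Whether a given $u$ equals $V$ can be tested in time $O(|Q|)$. Moreover, $s+\Delta S_Q[0]$ is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $V$ by $\min(V,w)$ on $A$ gives a stabilizing function, which cannot be smaller than $V$.

(b) Legal topplings keep heights nonnegative, which covers $U$. For $S_Q[g]$, a site of negative height could have its value lowered by one.

(c) Keep a queue of the sites with $s+\Delta u\ge4$, and increment $u$ at such sites. If $u\le V$ and $u(x)=V(x)$, then $\Delta u(x)\le\Delta V(x)$, so $x$ is not incremented. The process thus ends at a stabilizing function that is at most $V$, and hence equals $V$.

(d) First check that $u$ is stabilizing and has the right boundary values, so that $u\ge V$. If $u\neq V$, put $t=\max(u-V)$. Then $\min(u,V+t-1)=u-\mathbf 1_A$ is stabilizing for a nonempty $A\subseteq Q^\circ$, and $A\subseteq\{u>0\}$ when $V=U$. Conversely, any such $A$ shows that $u\ne V$. Now $u-\mathbf 1_A$ is stabilizing exactly when each $x\in A$ has more than $(s+\Delta u)(x)$ neighbors in $A$. The largest such $A$ is found in linear time by repeatedly deleting violating sites, which is Dhar's burning test. For $u=V=S_Q[0]$ there is no such $A$, and with (b) this is recurrence.
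\end{proof}

\begin{lemma}[Bounded Laplacian]\label{lem:lap2}
Let $f$ vanish on the boundary of a square of side $m\ge2$, with $|\Delta f|\le\Lambda$ inside.
\begin{enumerate}
\item[(a)] $|f|\le\Lambda m^2/8$.
\item[(b)] If $|f|\le K$, then $|f|\le2\sqrt{K\Lambda}+\Lambda$ at every site adjacent to the boundary.
\item[(c)] $|\partial_{11}f|,|\partial_{22}f|\le C\Lambda\log m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $K,\Lambda>0$, and let $t$ be the distance to a fixed side. The maximum principle gives $|f|\le\Lambda t(m-t)/2$, which proves (a). Let $j=\lceil\sqrt{K/\Lambda}\,\rceil$. If $j>m$, the same bound at $t=1$ proves (b). Otherwise the maximum principle on the strip $0\le t\le j$ gives $|f|\le Kt/j+\Lambda t(j-t)/2$, and we again take $t=1$.

For (c), extend $f$ to $\Z^2$ by odd reflections, which keeps $|\Delta f|\le\Lambda$. The operator $e^{t\Delta}$ is convolution with the law of $(\xi_1-\xi_2,\xi_3-\xi_4)$, where the $\xi_i$ are independent Poisson variables of mean $t$. The Poisson law is unimodal with maximum at most $C(1+t)^{-1/2}$, so its first difference has $\ell^1$ norm at most $C(1+t)^{-1/2}$. Placing one difference on each of two factors shows that $\partial_{ii}e^{t\Delta}$ has norm at most $C/(1+t)$ on $\ell^\infty$. Now apply $\partial_{ii}$ to $f=e^{m^2\Delta}f-\int_0^{m^2}e^{t\Delta}\Delta f\,dt$ and use (a).
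\end{proof}

\section{Contributions}

\subsection{A Planarity Inequality for Boundary States}\label{sec:area}

The first result compares two solutions on one block. Their difference has no interior peaks or pits, even after subtracting a linear function of integer slope. In the plane, this should make the integral of its Hessian determinant nonpositive. To reach the fractional slopes, we average over random tilts of the boundary data.

Fix a square $B$ of side $\ell\ge2$ and a configuration $s$ on it. For real $g:\partial B\to\R$ and $\theta\in\R^2$, define
\[
\Sh[g]=\int_0^1S_B\bigl[\lfloor g+c\rfloor\bigr]\,dc,\qquad
H_\theta[g]=\Sh[g+\theta\cdot x]-\theta\cdot x,\qquad
H[g]=\int_{[0,1)^2}H_\theta[g]\,d\theta .
\]
Each of these functions equals $g$ on $\partial B$. By Lemma \ref{lem:lap}(b), its Laplacian on $B^\circ$ lies between $-s$ and $3-s$. For integer $g$ we have $\Sh[g]=S_B[g]$.

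\begin{lemma}[Averaged Blocks]\label{lem:avg}
Let $g,g':\partial B\to\R$.
\begin{enumerate}
\item[(a)] $S_B[\lfloor g+c\rfloor]=\lfloor\Sh[g]+c\rfloor$ for every real $c$.
\item[(b)] For $p\in\Z^2$, the function $f=\Sh[g]-\Sh[g']-p\cdot x$ satisfies
\begin{equation}\label{eq:max}
\min_{\partial^+A}f\le f\le\max_{\partial^+A}f\quad\text{on every nonempty }A\subseteq B^\circ.
\end{equation}
\item[(c)] If $a$ is a real affine function and $g\le g'+a$ on $\partial B$, then $H[g]\le H[g']+a$ on $B$. In particular, $H$ is continuous.
\item[(d)] $H[g]$, and $H_\theta[g]$ for $\theta\in[0,1)^2$, are within $2\ell$ of $\Sh[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a fixed site, $c\mapsto S_B[\lfloor g+c\rfloor]$ is integer valued, nondecreasing and right-continuous, and it grows by one when $c$ does. So it equals $\lfloor h+c\rfloor$ for some real $h$, and $h$ is its integral over $[0,1]$.

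(b) Suppose $f\le t$ on $\partial^+A$. For every $c$ we then have $\lfloor\Sh[g]+c\rfloor\le\lfloor\Sh[g']+t+c\rfloor+p\cdot x$ on $\partial^+A$. By (a) and Lemma \ref{lem:lap}(a), this also holds on $A$. Integrating over $c\in[0,1]$ gives $f\le t$ on $A$. The lower bound is symmetric.

(c) The map $\Sh$ is monotone, and it commutes with adding real constants and integer linear functions. Hence $H_\theta[g]$ is $\Z^2$-periodic in $\theta$, and $H_\theta[g+v\cdot x+t]=H_{\theta+v}[g]+v\cdot x+t$. So $H$ is monotone and commutes with adding any real affine function.

(d) The function $\theta\cdot x$ varies by at most $2\ell$ on $B$.
\end{proof}

The discrete integral of the Hessian determinant is
\[
\Ar_B(f)=\sum_{x\in B^\circ}\partial_{11}f(x)\,\partial_{22}f(x)-\sum_{F\subseteq B}\partial_{12}f(F)^2 .
\]
More generally, label the horizontal edges of $B$ by numbers $a_e$ and the vertical edges by numbers $b_e$, and put
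\[
J(a,b)=\sum_{x\in B^\circ}(a_\rightarrow-a_\leftarrow)(b_\uparrow-b_\downarrow)
-\sum_{F\subseteq B}(a_{\rm top}-a_{\rm bottom})(b_{\rm right}-b_{\rm left}),
\]
where the arrows name the four edges at $x$. If $a,b$ are the rightward and upward increments of $f$, then $J(a,b)=\Ar_B(f)$. Adding a constant to all labels does not change $J$.

Expand both sums. A horizontal and a vertical edge meeting at $x$ lie on exactly one common face. Their product has the same sign in the term of $x$ as in the term of that face. Everything therefore cancels except at the boundary:
\begin{equation}\label{eq:bdry}
J(a,b)=-\sum_{x\in\partial B}(a_\rightarrow-a_\leftarrow)(b_\uparrow-b_\downarrow),
\end{equation}
where edges leaving $B$ have label $0$. If $f$ vanishes on $\partial B$, each term has a zero factor. Hence
\begin{equation}\label{eq:null}
\Ar_B(f)=0,\qquad\text{equivalently}\qquad
\sum(\Delta f)^2=\sum(\partial_{11}f)^2+\sum(\partial_{22}f)^2+2\sum(\partial_{12}f)^2 .
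\end{equation}

\begin{lemma}[Index]\label{lem:index}
Let $f:B\to\R$ satisfy \eqref{eq:max}. There are $\{0,1\}$-labelings $\sigma,\tau$ of the horizontal and vertical edges with $J(\sigma,\tau)\le0$, in which edges of positive increment have label $1$ and edges of negative increment have label $0$.
\end{lemma}

\begin{proof}
We order the sites by increasing $f$, breaking ties so that every interior site has both an earlier and a later neighbor. We use the $st$-numbering theorem \cite{LEC}: for any edge $v^-v^+$ of a $2$-connected graph, the vertices can be ordered from $v^-$ to $v^+$ so that every other vertex has an earlier and a later neighbor.

Let $P$ be a connected component of a level set of $f$ in $B$. Add two adjacent vertices $v^-,v^+$. Join $x\in P$ to $v^-$ if $x\in\partial B$ or $x$ has a neighbor of smaller value. Join it to $v^+$ if $x\in\partial B$ or $x$ has a neighbor of larger value. Both new vertices have a neighbor in $P$; when $P\subseteq B^\circ$, this is \eqref{eq:max}. So deleting either one leaves a connected graph.

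Now delete some $v\in P$. A component missing $v^\pm$ would be a finite nonempty subset of $\Z^2$ whose only outside neighbor is $v$, which is impossible. The graph is thus $2$-connected. Break ties first by component, and then by the $st$-numbering of each component.

Label an edge $1$ if its right or upper endpoint is the later one, and $0$ otherwise. A site term of $J(\sigma,\tau)$ equals $+1$ only if the site comes before all its neighbors or after all of them. A face product equals $-1$ only if the order increases all the way around the face. Neither can occur, so $J(\sigma,\tau)\le0$.
\end{proof}

\begin{theorem}[Planarity Inequality]\label{thm:area}
For all $g,g':\partial B\to\R$,
\[
\Ar_B\bigl(H[g]-H[g']\bigr)\le\frac12\sum_x\bigl|(g-g')''(x)\bigr| ,
\]
where $x$ ranges over the non-corner sites of $\partial B$, and $''$ is the second difference along the side containing $x$.
\end{theorem}

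\begin{proof}
Let $\theta,\theta'$ be independent and uniform in $[0,1)^2$, and let $f=\Sh[g+\theta\cdot x]-\Sh[g'+\theta'\cdot x]$. Then $\E f=H[g]-H[g']$. Let $a,b$ be the increments of $f$, and let $\bar a,\bar b$ be their means. On edges that run along a side of $B$,
\[
a_e=\bar a_e+\theta_1-\theta_1',\qquad b_e=\bar b_e+\theta_2-\theta_2' .
\]
Almost surely, none of these numbers is an integer.

Fix an integer $M$ exceeding every $|a_e|$ and $|b_e|$ for all $\theta,\theta'$, and put $\mu=M+\frac12$. For each $p\in\{-M,\dots,M\}^2$, Lemmas \ref{lem:avg}(b) and \ref{lem:index} give labelings $\sigma^p,\tau^p$ for $f-p\cdot x$. We have $\sum_pJ(\sigma^p,\tau^p)\le0$. We evaluate this sum one term of \eqref{eq:bdry} at a time.

\emph{Corners.} The term is $\pm\sigma^p_e\tau^p_{e'}$, where $\sigma^p_e=\mathbf 1[p_1<a_e]$ and $\tau^p_{e'}=\mathbf 1[p_2<b_{e'}]$. Its sum over $p$ is $\pm(M+\lceil a_e\rceil)(M+\lceil b_{e'}\rceil)$. The two factors are independent, so the mean is $\pm(\mu+\bar a_e)(\mu+\bar b_{e'})$.

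\emph{Sides.} Take a non-corner site $x$ of the bottom side; the other sides are symmetric. The term is $(\sigma^p_\rightarrow-\sigma^p_\leftarrow)\tau^p_\uparrow$. For each $p_1$, the sum $\sum_{p_2}\tau^p_\uparrow$ lies between $M+\lceil b_\uparrow\rceil$ and $M+\lfloor b_\uparrow\rfloor+1$, and so is within $\frac12$ of $\mu+b_\uparrow$. The first factor depends only on $p_1$, does not take both signs, and sums over $p_1$ to $d=\lceil a_\rightarrow\rceil-\lceil a_\leftarrow\rceil$. Hence the sum over $p$ is within $|d|/2$ of $d(\mu+b_\uparrow)$.

Averaging over either $\theta_1$ or $\theta_1'$ alone gives
\[
\E[d\mid\theta]=\E[d\mid\theta']=\bar a_\rightarrow-\bar a_\leftarrow=(g-g')''(x).
\]
The variable $b_\uparrow$ is a function of $\theta$ minus a function of $\theta'$. Therefore
\[
\E\bigl[d(\mu+b_\uparrow)\bigr]=(\bar a_\rightarrow-\bar a_\leftarrow)(\mu+\bar b_\uparrow).
\]
Since $a_\rightarrow-a_\leftarrow$ is deterministic, $d$ does not take both signs, and $\E|d|=|(g-g')''(x)|$.

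The main terms add up to formula \eqref{eq:bdry} for the labels $\bar a+\mu$ and $\bar b+\mu$. We obtain
\[
0\ge J(\bar a+\mu,\bar b+\mu)-\frac12\sum_x|(g-g')''(x)|,
\]
and $J(\bar a+\mu,\bar b+\mu)=J(\bar a,\bar b)=\Ar_B(\E f)$.
\end{proof}

Now cut $Q=\{0,\dots,m\}^2$, where $m=k\ell$ and $k\ge2$, into $k^2$ \emph{blocks} of side $\ell$. The \emph{skeleton} $\Gamma$ consists of the sites of $Q^\circ$ on block boundaries, so $|\Gamma|=\Theta(k^2\ell)$. A \emph{crossing} is a site of $\Gamma$ with both coordinates divisible by $\ell$. On $\R^\Gamma$ we use the normalized inner product $\langle y,y'\rangle=|\Gamma|^{-1}\sum_xy(x)y'(x)$ and its norm $\|\cdot\|$.

Let $\Delta_\Gamma$ equal $\Delta$ at crossings, $\partial_{11}$ elsewhere on the horizontal lines of $\Gamma$, and $\partial_{22}$ elsewhere on the vertical lines. This is a graph Laplacian. So for each $y\in\R^\Gamma$ there is exactly one function $z=\Delta_\Gamma^{-1}y$ on $\Gamma\cup\partial Q$ with $\Delta_\Gamma z=y$ and $z|_{\partial Q}=0$. Apply $H$ in every block to get a function $H[z]$ on $Q$, and define
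\[
\Phi(y)=\bigl(\Delta H[z]\bigr)\big|_\Gamma .
\]
This is the net amount of sand delivered to the skeleton. The blocks fit together when it is small.

\begin{corollary}[Almost Monotonicity]\label{cor:mono}
For all $y,y'\in\R^\Gamma$, we have $\langle\Phi(y)-\Phi(y'),\,y-y'\rangle\ge-\|y-y'\|$.
\end{corollary}

\begin{proof}
Let $f=H[\Delta_\Gamma^{-1}y]-H[\Delta_\Gamma^{-1}y']$, which vanishes on $\partial Q$. By \eqref{eq:null},
\[
0=\Ar_Q(f)=\sum_B\Ar_B(f)+\sum_{\Gamma}\partial_{11}f\,\partial_{22}f .
\]
A site of $\Gamma$ other than a crossing lies in two blocks, so Theorem \ref{thm:area} gives $\sum_B\Ar_B(f)\le\sum_\Gamma|y-y'|$. On $\Gamma$ we have $\Delta f\cdot\Delta_\Gamma f\ge\partial_{11}f\,\partial_{22}f$, because $(u+v)u\ge uv$ and $(u+v)^2\ge uv$ for all reals $u,v$. Thus $\sum_\Gamma\Delta f\cdot(y-y')\ge-\sum_\Gamma|y-y'|$. Divide by $|\Gamma|$ and apply Cauchy--Schwarz.
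\end{proof}

\subsection{A Near-Linear Approximation on Squares}\label{sec:approx}

Local moves need about $(m/\ell)^2$ sweeps to diffuse across a grid of blocks. Corollary \ref{cor:mono} allows an iteration in the variable $y$ whose number of steps depends only on the block size.

\begin{theorem}[Approximation on Squares]\label{thm:square}
Let $Q$ be a square whose side $m\le n$ is a power of two, let $s$ and $g$ be integer data of magnitude $N^{O(1)}$, and let $0<\varepsilon\le1$. In time $\Ot(m^2/\varepsilon^5)$ one can compute a function that, with high probability, is within $\varepsilon m^2$ of $S_Q[g]$ at every site.
\end{theorem}

The rest of this subsection is the proof.

\paragraph{Setup.}
Find an integer function $w$ with boundary values $g$ that is within $1$ of the solution of $\Delta w=-s$. Subtracting $w$ replaces $s$ by $s+\Delta w$, so we may assume $|s|\le8$ and $g=0$. Put $R=S_Q[0]$. Then $|\Delta R|\le11$ and $|R|\le2m^2$. By Lemma \ref{lem:lap}(c), any square of side $m$ can thus be solved exactly in time $\Ot(m^4)$.

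By Lemma \ref{lem:lap2}(c), there is an integer $Y=\Theta(\log m)$, depending only on $m$, with $|\partial_{11}R|+|\partial_{22}R|\le Y-1$. Let $\kappa$ be the least power of two above $C_0Y^2/\varepsilon$, for a large constant $C_0$. If $\kappa^5>m^2$, the exact method is fast enough. Otherwise use blocks of side
\[
\ell=\kappa^2 .
\]
Let $\Yb=[-Y,Y]^\Gamma$, and let $\clip$ be the coordinatewise projection onto $\Yb$.

For a function $z$ on $\Gamma\cup\partial Q$, let $D_B(z)$ be the distance, in the maximum norm on $\partial B$, from $z$ to the affine functions. For a side $e$ of a block, let $w_e$ be $z|_e$ minus the linear interpolation of its two end values. Extend $z$ into each block by
\[
Pz(x)=(\text{bilinear interpolation of the corner values})+\sum_{\text{sides }e}w_e(\pi_ex)\Bigl(1-\frac{\operatorname{dist}(x,e)}{\ell}\Bigr),
\]
where $\pi_e$ is the orthogonal projection onto $e$. On each block, $P$ is linear, reproduces affine functions, and increases the maximum norm by a factor of at most $5$.

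\begin{lemma}[Skeleton Estimates]\label{lem:lin}
Let $z=\Delta_\Gamma^{-1}y$. Then $z$ can be computed to inverse polynomial precision in time $\Ot(m^2)$, and:
\begin{enumerate}
\item[(a)] $\max|z|\le Cm^2\|y\|$;
\item[(b)] $k^{-2}\sum_BD_B(z)\le C\ell^2\|y\|$;
\item[(c)] $|\Delta Pz|\le2\max|y|$ inside the blocks, and $\|(\Delta Pz)|_\Gamma\|\le C\ell\|y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_e$ be the sum of $|y|$ over the sites strictly inside $e$, with $y_e=0$ if $e\subseteq\partial Q$. The second differences of $w_e$ are the values of $y$, and its first differences sum to zero. So its first differences have magnitude at most $y_e$, and $|w_e|\le\ell y_e$. By Cauchy--Schwarz,
\begin{equation}\label{eq:ye}
\sum_ey_e^2\le Ck^2\ell^2\|y\|^2 .
\end{equation}
Let $Z(i,j)=z(i\ell,j\ell)$. At a crossing $x=(i\ell,j\ell)$, with $x_e$ its neighbor on $e$,
\[
\Delta Z(i,j)=\ell\Bigl(y(x)-\sum_{e\ni x}w_e(x_e)\Bigr).
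\]
Thus $z$ is found by computing the $w_e$ with prefix sums and then solving one Poisson equation for $Z$. Also, \eqref{eq:null} for $Z$ and \eqref{eq:ye} give
\begin{equation}\label{eq:Z}
\sum(\partial_{11}Z)^2+\sum(\partial_{22}Z)^2+2\sum(\partial_{12}Z)^2\le Ck^2\ell^4\|y\|^2 .
\end{equation}

Each value of $Z$ is a sum of values of $\partial_{12}Z$ over a rectangle. So $|Z|\le\sum|\partial_{12}Z|\le Ck^2\ell^2\|y\|$, which with \eqref{eq:ye} proves (a). Next, $D_B(z)\le|\partial_{12}Z(B)|+\ell\sum_{e\subseteq B}y_e$. Summing and applying Cauchy--Schwarz proves (b).

The bilinear part of $Pz$ is harmonic, and the weights of opposite sides add to one. This proves the first half of (c). At a crossing, $\Delta Pz=y$. At any other site of a horizontal side, $\Delta Pz=y+\partial_{22}Pz$. The bilinear parts contribute to $\partial_{22}Pz$ a convex combination of $\ell^{-1}\partial_{22}Z$ at the two ends of that side, where an end on $\partial Q$ gives zero. Each of the eight terms involving a side $e$ of the two adjacent blocks contributes at most $y_e$. Vertical sides are symmetric. By \eqref{eq:ye} and \eqref{eq:Z}, $\sum_\Gamma(\Delta Pz)^2\le Ck^2\ell^3\|y\|^2$.
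\end{proof}

\paragraph{A Regularized Equation.}
We solve $\Phi(y)+\kappa y=0$, constrained to $\Yb$. The added term makes the iteration converge, and it moves the solution only slightly.

Let $r=R|_{\Gamma\cup\partial Q}$ and $y^R=\Delta_\Gamma r\in\Yb$. By Lemma \ref{lem:lap}(a), $R=\Sh[r]$ on each block. So $H[r]-R$ vanishes on block boundaries, has magnitude at most $2\ell$, and has Laplacian of magnitude at most $3$ inside the blocks. Lemma \ref{lem:lap2}(b) gives
\begin{equation}\label{eq:PhiR}
\max|\Phi(y^R)|\le C_1\kappa
\end{equation}
for an absolute constant $C_1$.

\begin{lemma}[Regularized Solution]\label{lem:reg}
There is $y^*\in\Yb$ such that $y^*=\clip\bigl(y^*-\eta(\Phi(y^*)+\kappa y^*)\bigr)$ for every $\eta>0$, and $z^*=\Delta_\Gamma^{-1}y^*$ satisfies $\max|z^*-r|\le CYm^2/\kappa$.
\end{lemma}

\begin{proof}
By Brouwer's theorem, the continuous map $y\mapsto\clip(-\Phi(y)/\kappa)$ has a fixed point $y^*\in\Yb$. Then $\Phi(y^*)+\kappa y^*$ is zero where $|y^*|<Y$, nonpositive where $y^*=Y$, and nonnegative where $y^*=-Y$. This gives the first claim.

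Let $\psi$ be the piecewise linear interpolation of $t(m-t)/(2\ell)$ at the multiples of $\ell$. Its slope drops by $1$ at each breakpoint. Put $q(x)=\psi(x_1)+\psi(x_2)$. Then $q$ is affine on each block, $0\le q\le m^2/(4\ell)$, and on $\Gamma$ we have $\Delta q\le-1$ and $\Delta_\Gamma q\le0$. Let $\lambda=(Y+C_1)\kappa$.

Suppose that $z^*-r-\lambda q$ has a positive maximum $t$. It is attained at some $x\in\Gamma$. By Lemma \ref{lem:avg}(c), $H[z^*]\le H[r]+\lambda q+t$ on all of $Q$, with equality at $x$. Applying $\Delta$ at $x$ gives $\Phi(y^*)(x)\le C_1\kappa-\lambda=-\kappa Y$, so $y^*(x)=Y$. Applying $\Delta_\Gamma$ instead gives $y^*(x)\le y^R(x)\le Y-1$, a contradiction. Thus $z^*-r\le\lambda q\le CYm^2/\kappa$. The lower bound is symmetric.
\end{proof}

\paragraph{The Iteration.}
Set $\eta=\ell^{-2}$, $T=\lceil2\kappa^3\ln\kappa\rceil$ and $y_0=0$. Write $z_t=\Delta_\Gamma^{-1}y_t$. For $t=0,\dots,T-1$:
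\begin{enumerate}
\item Draw fresh uniform $\theta\in[0,1)^2$ and $c\in[0,1)$.
\item In every block $B$, compute $V_t=S_B[\lfloor z_t+\theta\cdot x+c\rfloor]$. Let $X_t=(\Delta V_t)|_\Gamma$.
\item Set $y_{t+1}=\clip\bigl(y_t-\eta(X_t+\kappa y_t)\bigr)$.
\end{enumerate}
Output $Pz_T$. By the definition of $H$, we have $\E[X_t\mid y_t]=\Phi(y_t)$.

\begin{lemma}[Noise]\label{lem:noise}
For every outcome and every $y'\in\Yb$,
\[
\|X_t-\Phi(y')\|^2\le CY^2\bigl(\ell+\ell^2\|y_t-y'\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $z'=\Delta_\Gamma^{-1}y'$, $\rho=\|y_t-y'\|\le2Y$ and $D_B=D_B(z_t-z')$. Define, block by block,
\[
f=H_\theta[z_t]-H[z']-P(z_t-z').
\]
This function vanishes on block boundaries, and $|\Delta f|\le3+4Y$ inside the blocks.

On $B$, take an affine $a$ that is within $D_B$ of $z_t-z'$ on $\partial B$. By Lemma \ref{lem:avg}, $|H_\theta[z_t]-H[z_t]|\le4\ell$ and $|H[z_t]-H[z']-a|\le D_B$. Also $|P(z_t-z')-a|\le5D_B$. Thus $|f|\le4\ell+6D_B$. By Lemma \ref{lem:lap2}(b), $f^2\le CY^2(\ell+D_B)$ at the sites of $B$ adjacent to $\partial B$.

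On $\Gamma$, $\Delta f$ is a sum of at most two such values of $f$. So Lemma \ref{lem:lin}(b) gives $\|(\Delta f)|_\Gamma\|^2\le CY^2(\ell+\ell^2\rho)$. By Lemma \ref{lem:avg}(a), $V_t=\lfloor H_\theta[z_t]+\theta\cdot x+c\rfloor$. Hence $X_t-\Phi(y')$ is within $4$ of $\Delta f+\Delta P(z_t-z')$ at every site of $\Gamma$. By Lemma \ref{lem:lin}(c), the last term has squared norm at most $C\ell^2\rho^2\le CY\ell^2\rho$.
\end{proof}

\paragraph{Accuracy.}
Let $\rho_t=\|y_t-y^*\|$ and $G_t=X_t-\Phi(y^*)+\kappa(y_t-y^*)$. Since $\clip$ does not increase distances, Lemma \ref{lem:reg} gives $\rho_{t+1}\le\|y_t-y^*-\eta G_t\|$. By Corollary \ref{cor:mono} and Lemma \ref{lem:noise}, and because $\kappa^2\rho_t^2\le4Y^2\ell$,
\[
\E\bigl[\langle G_t,y_t-y^*\rangle\mid y_t\bigr]\ge\kappa\rho_t^2-\rho_t,
\qquad
\eta\|G_t\|^2\le CY^2(\rho_t+1/\ell).
\]
Using $CY^2\rho_t\le\kappa\rho_t^2+C^2Y^4/\kappa$, we get
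\[
\E[\rho_{t+1}^2\mid y_t]\le\rho_t^2-2\eta\kappa\rho_t^2+C\eta Y^2(\rho_t+1/\ell)
\le(1-\eta\kappa)\rho_t^2+C\eta Y^4/\kappa .
\]
Here $\eta\kappa=\kappa^{-3}$ and $\rho_0\le Y$, so $\E\rho_T^2\le CY^4/\kappa^2$. With probability at least $0.9$, we thus have $\rho_T\le CY^2/\kappa$.

In that case, Lemmas \ref{lem:lin}(a) and \ref{lem:reg} give $\max|z_T-r|\le CY^2m^2/\kappa$. Inside the blocks, $|\Delta(Pz_T-R)|\le CY$. By the maximum principle and Lemma \ref{lem:lap2}(a), the error there is larger by at most $CY\ell^2\le CYm^2/\kappa$, since $\kappa^5\le m^2$. For large $C_0$, the total error is at most $\varepsilon m^2/2$.

\paragraph{Running Time.}
We compute $V_0$ by the exact method, in total time $\Ot(m^2\ell^2)$. Each later block solution starts from the preceding one.

Let $g,g'$ be the integer boundary data of $B$ at steps $t$ and $t+1$. Then $g'-g$ is within $D=D_B(z_{t+1}-z_t)+1$ of an affine function. Round the average slopes of $g'-g$ along the bottom and left sides to get $p\in\Z^2$. Each coordinate of $p$ is within $2D/\ell+\frac12$ of the corresponding slope of that affine function. So the minimum $\beta$ and the maximum $\beta'$ of $g'-g-p\cdot x$ on $\partial B$ differ by at most $6D+\ell$. By monotonicity,
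\[
V_t+p\cdot x+\beta\le V_{t+1}\le V_t+p\cdot x+\beta'\quad\text{on }B .
\]
Start from $g'$ on $\partial B$ and from this lower bound inside. Lemma \ref{lem:lap}(c) finds $V_{t+1}$ on $B$ in time $O(\ell^2(D+\ell))$. By Lemma \ref{lem:lin}(b), the sum over all blocks is
\[
O\bigl(m^2(\ell+\ell^2\|y_{t+1}-y_t\|)\bigr)=O\bigl(m^2(\ell+\|X_t+\kappa y_t\|)\bigr)=\Ot(m^2\ell).
\]
The last step uses Lemma \ref{lem:noise} with $y'=y^R$, together with \eqref{eq:PhiR}. Including the linear solves, the whole run takes time $\Ot(m^2\ell^2+Tm^2\ell)=\Ot(m^2\kappa^5)=\Ot(m^2/\varepsilon^5)$.

\paragraph{Precision and Repetition.}
Carry out all real arithmetic, and truncate $\theta$ and $c$, to precision $\delta$. Couple this run with the ideal one. While the integer functions $V_t$ agree, the errors in $y_t$ only add, because step 3 is nonexpansive in $y_t$ for fixed $X_t$. The arguments of the floors then differ by at most $N^{O(1)}\delta$. In the ideal run, each argument is uniform modulo $1$ because of $c$. For a small enough $\delta=N^{-O(1)}$, a union bound shows that all floors agree with probability at least $0.99$, and then the outputs differ by at most $\varepsilon m^2/2$. One run therefore succeeds with probability at least $3/4$. The sitewise median of $O(\log N)$ independent runs succeeds with high probability. This proves Theorem \ref{thm:square}. \qed

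\subsection{A Subquadratic Algorithm for Stabilization}\label{sec:subquad}

It remains to allow any side length and to impose the constraint $U\ge0$. Both are handled by sweeping overlapping windows with Theorem \ref{thm:square}. The remaining error is then removed by ordinary toppling.

\begin{lemma}[Windows]\label{lem:win}
Let $Q=\{0,\dots,n\}^2$ and $N^{-1/6}\le\varepsilon\le1$. Let $V$ be $U$ or $S_Q[0]$. With high probability, one can compute an integer function $u$ that vanishes on $\partial Q$, is nonnegative if $V=U$, and satisfies $0\le V-u\le C\varepsilon N$. The time is $\Ot(N/\varepsilon^6)$ for $V=U$ and $\Ot(N/\varepsilon^5)$ for $V=S_Q[0]$.
\end{lemma}

\begin{proof}
Assume $n$ exceeds a fixed constant. Put $h=3+\max|s|$, so that $|V|\le hN$ by Lemmas \ref{lem:lap}(b) and \ref{lem:lap2}(a).
\begin{itemize}
\item If $V=U$, let $m$ be the largest power of two that is at most $\sqrt\varepsilon\,n$. Let $K=m^2$, and start from $u=0$.
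\item If $V=S_Q[0]$, let $m$ be the largest power of two that is at most $n$. Let $K=0$, and start from $u=-hN$ on $Q^\circ$.
\end{itemize}
In both cases $m\ge4$, $1/m\le2\varepsilon$ and $K\le\varepsilon N$.

A \emph{window} is a square of side $m$ in $Q$ whose lower left corner has each coordinate either a multiple of $m/4$ or equal to $n-m$. There are $O(n^2/m^2)$ windows. Each $x_0\in Q^\circ$ is interior to some window $W$ with $\operatorname{dist}(x_0,\partial W\setminus\partial Q)\ge m/4$. To see this, take in each coordinate the largest allowed value that is at least $m/4$ below that of $x_0$, or $0$ if there is none.

In one \emph{round}, apply Theorem \ref{thm:square} to every window with boundary data $u$, subtract $\varepsilon m^2$, and round down. This gives integer functions $v_W$ with
\[
S_W[u]-2\varepsilon m^2-1\le v_W\le S_W[u].
\]
Let $u'$ be the sitewise maximum of $u$ and these functions, and continue with $u'$. Since $V$ is stabilizing and $u\le V$, Lemma \ref{lem:lap}(a) gives $u'\le V$.

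Let $\varphi(x)=3n^2-|x|^2$, which lies in $[n^2,3n^2]$ on $Q$. Suppose $V-u\le K+\alpha\varphi$, as holds initially with $\alpha=2h$. Fix $x_0$ and its window $W$. The function
\[
a(x)=\alpha\bigl(\varphi(x)+|x-x_0|^2-m^2/16\bigr)
\]
is affine and nonnegative on $W$, and $a\ge\alpha\varphi$ on $\partial W\setminus\partial Q$. Since $V=u$ on $\partial Q$, we have $V\le u+K+a$ on all of $\partial W$. Rounding the slopes of $a$ gives an integer affine function $\hat a$ with $\hat a\ge a$ on $W$ and $\hat a(x_0)\le a(x_0)+m+1$.

The function $w=S_W[u]+K+\hat a$ is stabilizing on $W^\circ$ and is at least $V$ on $\partial W$. When $V=U$ it is also nonnegative: $u\ge0$ and $\Delta S_W[u]\le3$ imply $S_W[u]\ge-3m^2/8$ by the maximum principle. Lemma \ref{lem:lap}(a) gives $V(x_0)\le w(x_0)$, and so
\[
(V-u')(x_0)\le K+\alpha\varphi(x_0)-\alpha m^2/16+2\varepsilon m^2+m+2 .
\]
If $\alpha\ge32(2\varepsilon m^2+m+2)/m^2$, the right side is at most $K+\alpha\bigl(1-\frac{m^2}{96n^2}\bigr)\varphi(x_0)$. This threshold on $\alpha$ is $\Theta(\varepsilon)$, and $u$ never decreases. After $O((n/m)^2\log N)$ rounds we therefore have $V-u\le C\varepsilon N$. Each round takes time $\Ot(N/\varepsilon^5)$, and $(n/m)^2$ is $O(1/\varepsilon)$ in the first case and $O(1)$ in the second.
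\end{proof}

\begin{theorem}[2D Sandpiles]\label{thm:main}
On the $n\times n$ grid, with $N=n^2$ and heights of magnitude $N^{O(1)}$, there are Las Vegas algorithms that solve Stabilization in expected time
\[
\Ot(N^{13/7})=\Ot(n^{26/7})
\]
and Recurrent Representative in expected time $\Ot(N^{11/6})=\Ot(n^{11/3})$. In particular, the identity, sums and inverses in the sandpile group can be computed in expected time $\Ot(N^{11/6})$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:win} and then Lemma \ref{lem:lap}(c), which takes $O(\varepsilon N^2)$ further time. For $V=U$, take $\varepsilon=N^{-1/7}$, so that $N/\varepsilon^6=\varepsilon N^2=N^{13/7}$. For $V=S_Q[0]$, take $\varepsilon=N^{-1/6}$, so that $N/\varepsilon^5=\varepsilon N^2=N^{11/6}$. In this case $s+\Delta V$ is the recurrent representative by Lemma \ref{lem:lap}(d). Check the answer with the test in that lemma, and restart if it fails or if the time bound is exceeded. The output is always correct, and the expected number of attempts is $O(1)$.
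\end{proof}

\begin{corollary}[Approximate Odometer]\label{cor:approx}
For $0<\varepsilon\le1$, the odometer can be approximated to within $\varepsilon N$ at every site, with high probability, in time $\Ot(N/\varepsilon^6)$.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:win} with $\varepsilon/C$ if $\varepsilon/C\ge N^{-1/7}$. Otherwise use one attempt of the algorithm of Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}[The Infinite Lattice]\label{cor:inf}
On $\Z^2$, each of the following can be stabilized in expected time $\Ot(N^{13/7})$: a single pile of $N$ grains, and a nonnegative configuration of bounded height supported on a square of area $N$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to confine all topplings to a square of side $O(\sqrt N)$. A single pile stays within distance $O(\sqrt N)$ of its source \cite{LP}. Now suppose $s\le h$ is supported on $[-n,n]^2$. Let $\zeta$ be the even, finitely supported function on $\Z$ whose second difference is $-2h$ for $|t|\le n$, is $1$ for the next $h(2n+1)$ values on each side, and is $0$ beyond. It is a nonnegative integer function supported on $|t|=O(n)$. Both $\zeta(x_1)$ and $\zeta(x_2)$ are stabilizing, so both bound the odometer by the least action principle.
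\end{proof}

\end{document}
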